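\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\om}{\omega}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\ord}{ord}
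\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Symmetric Chabauty at every prime]{Symmetric Chabauty at every prime and for arbitrary families of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the partially relative symmetric Chabauty theorem of Box, Gajovi\'c and Goodman. We remove the hypotheses of good reduction, disjoint supports and tame ramification, allow families that are not pullbacks, and lower the prime bound to $p\geq e+2$, where $e$ is the ramification index in the ground field. Below this bound an extra condition is needed, and we give one in terms of the Cartier operator. For points where the rank condition fails we prove a relative criterion of arbitrary order. Finally, for simple Jacobians of Mordell--Weil rank one, we show that the criterion succeeds at every prime, modulo an explicit power of that prime, for every rational effective divisor of degree less than the genus.
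\end{abstract}
\maketitle

\section{Introduction}
Suppose that we know an effective divisor $Q$ of degree $n$ on a curve $X$ over a number field $K$, together with a family of divisors containing it. When can we prove that every rational divisor $p$-adically close to $Q$ belongs to the family? Box, Gajovi\'c and Goodman \cite[Theorem 2.6]{BGG} gave a criterion for families built from pullbacks. It requires a matrix of coefficients of differentials to have maximal rank. It also requires that all the curves have good reduction, that the pulled-back parts of $Q$ be disjoint and tamely ramified, and that $p$ exceed a bound depending on the fields of definition of the points of $Q$. Over $\Q$, their general bound is $p\geq n(n-1)+2$.

Our main theorem (Theorem \ref{main}) applies at every prime and to every family. For pullbacks it gives the following.

\begin{theorem}\label{intro1}
Let $\rho_j\colon X\to C_j$, for $1\leq j\leq h$, be non-constant maps of curves over $K$, and let
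\[
Q=Q_0+\rho_1^*E_1+\cdots+\rho_h^*E_h\in X^{(n)}(K),
\]
where $Q_0$ and the $E_j$ are effective $K$-rational divisors. Put $\ell_j=\deg E_j$, $\lambda=\sum_j\ell_j$ and $W=Q_0+\sum_j\rho_j^*C_j^{(\ell_j)}$. Let $\rr$ be any prime of $K$, lying above $p$ with ramification index $e$, and take reductions on any regular model of $X$ at $\rr$. Let $\wt V$ be the reduction of the lattice of integral annihilating differentials that have trace zero for every $\rho_j$. Assume that the restriction of $\wt V$ to the divisor $\wt Q$ has dimension $n-\lambda$, and let $P\in X^{(n)}(K)$.
\begin{itemize}
\item[(i)] If $p\geq e+2$ and $\wt P=\wt Q$, then $P\in W$.
\item[(ii)] For any $p$, if $P\equiv Q \bmod \rr^m$ with $m>e/(p-1)$, then $P\in W$.
\item[(iii)] Let $K=\Q$ and $p=2$, and let the model be smooth. If the restriction of $(1+\Car)\wt V$ to $\wt Q$ also has dimension $n-\lambda$, where $\Car$ is the Cartier operator, and $\wt P=\wt Q$, then $P\in W$. This extra condition cannot be omitted.
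\end{itemize}
\end{theorem}

The $K$-points of the symmetric power $X^{(n)}$ are the effective $K$-rational divisors of degree $n$. By Faltings' theorem, all but finitely many of them move in a linear series or in a family parametrised by an abelian subvariety of the Jacobian $J$ (see \cite{BELOV}). To determine $X^{(n)}(K)$, one uses the Mordell--Weil sieve to show that every rational point is close to a known one. One then needs a local criterion at each known point.

For $n=1$ that criterion is Coleman's \cite{Col85}. It was carried over to regular models by Lorenzini and Tucker \cite{LT}, and small primes were treated by Stoll \cite{Sto}. Siksek \cite{Sik} found criteria on $X^{(n)}$ for isolated points and for pullbacks along one map. Derickx, Kamienny, Stein and Stoll \cite{DKSS} use formal immersions into quotients of rank zero. The theorem of \cite{BGG} contains both of Siksek's criteria, and it is the most general one that we know of. More recently, Cai and Keller \cite{CK} have made Coleman integration explicit over extensions of $\Q_p$ and applied it to symmetric Chabauty at primes of good reduction. Like us, they consider a matrix attached to the reduction of a divisor. In a different direction, Caro and Pasten \cite{CP} bound the number of rational points on surfaces in abelian varieties.

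The rank condition is a real restriction, since it can fail at all primes for geometric reasons. A second order criterion for isolated points is given in \cite[Theorem 2.24]{BGG}. We prove a criterion of arbitrary order, relative to an arbitrary and possibly singular family (Theorem \ref{higher}). We then show that it leaves no geometric obstruction (Theorem \ref{optimal}). Namely, it succeeds at $Q$ whenever the differentials have no common zero on a certain projective scheme of dimension at most $n-1$, and this condition is optimal for differentials known to finite precision. In rank one we can prove success unconditionally.

\begin{theorem}\label{intro2}
Suppose that $J(K)$ has rank one. Let $\gamma\in J(K)$ have infinite order, and let $B_0$ be the identity component of the Zariski closure of $\Z\gamma$. Assume that $\dim B_0>n$ or $\dim B_0\leq 2$. (This holds if $n\leq2$, or if $J$ is simple over $K$ and $n$ is less than the genus.) Then for every $Q\in X^{(n)}(K)$, every prime $\rr$ and every regular model, an integer $m$ with the following property can be read off from a finite approximation to the $\rr$-adic logarithm of $\gamma$.

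If $P\in X^{(n)}(K)$ and $P\equiv Q\bmod\rr^m$, then either $P$ is linearly equivalent to $Q$, or $[P]\in[Q]+B_0$ and all classes in $[Q]+B_0$ are effective.
\end{theorem}

The point here is that $m$ is explicit, as its existence alone follows from Faltings' theorem. One would like the same result in higher rank, under a suitable Chabauty condition. We do not prove this, nor the rank one case with $3\leq\dim B_0\leq n$. Both lead to the non-vanishing of non-linear polynomials in $p$-adic abelian logarithms. We also make no claim about the termination of the sieve.

\section{A general symmetric Chabauty theorem}
Curves are smooth, projective and geometrically integral, and $X$ has positive genus. We fix $Q\in X^{(n)}(K)$ and a prime $\rr$ of $K$ above $p$. Let $R$ be the ring of integers of $K_\rr$, with uniformiser $\pi$, residue field $k$ and valuation $v$, where $v(\pi)=1$ and $v(p)=e$. The valuation of a vector is the least valuation of its entries, and a tilde denotes reduction modulo $\pi$.

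\subsection{Divisors and differentials}
Let $\cX/R$ be a regular, flat, projective model of $X_{K_\rr}$, with relative dualising sheaf $\cK$. If $\cX$ is smooth, then $\cK=\Omega_{\cX/R}$. A regular differential on $X_{K_\rr}$ is \emph{integral} if it lies in $H^0(\cX,\cK)$. We identify regular differentials on $X$ with invariant differentials on $J$, and write $\iota\colon X^{(n)}\to J$ for the map $P\mapsto[P-Q]$.

At a prime of bad reduction, the symmetric power of $\cX$ is singular. We use instead the scheme $\cY$ of relative effective Cartier divisors on $\cX$ that are finite of degree $n$. It is an open subscheme of the Hilbert scheme, its generic fibre is $X^{(n)}_{K_\rr}$, and it equals $\cX^{(n)}$ if $\cX$ is smooth.

\begin{lemma}\label{div}
\begin{itemize}
\item[(i)] $\cY$ is smooth over $R$, and $\cY(R)=X^{(n)}(K_\rr)$.
\item[(ii)] Let $\mathrm{pr}\colon\cD\to\cY$ be the universal divisor. There is an isomorphism $\Omega_{\cY/R}\simeq \mathrm{pr}_*(\cK|_\cD)$ under which $\iota^*\om$ corresponds to $\om|_\cD$. In particular, $\iota^*\om$ is regular on $\cY$ if $\om$ is integral.
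\end{itemize}
\end{lemma}
\begin{proof}
Over an Artinian base, a divisor parametrised by $\cY$ is supported at finitely many points. At each of them it is cut out by a function that is not a zero divisor on the closed fibre. Arbitrary lifts of these functions define a deformation of the divisor, so $\cY$ is smooth. Its tangent bundle is $\mathrm{pr}_*\OO_\cD(\cD)$. As $\cX$ is regular, the closure of an effective divisor on the generic fibre is Cartier, and it is finite and flat over $R$. This proves (i).

By adjunction, $\cK\otimes\OO_\cD(\cD)$ is the dualising sheaf of the finite flat map $\mathrm{pr}$. The residue pairing therefore identifies $\mathrm{pr}_*(\cK|_\cD)$ with the dual of the tangent bundle. At a divisor $P_1+\cdots+P_n$ of the generic fibre with distinct points, the covector attached to $\om|_\cD$ is $(\om(P_1),\ldots,\om(P_n))$, up to a sign that we absorb into the isomorphism. This is the value of $\iota^*\om$, and such divisors are dense.
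\end{proof}

We write $P\equiv Q\bmod\rr^m$ if $P$ and $Q$ have the same image in $\cY(R/\pi^m)$, that is, if their closures cut out the same divisor on $\cX\otimes R/\pi^m$. Let $D_m(Q)$ be the set of such $P\in X^{(n)}(K_\rr)$. For smooth $\cX$, the set $D_1(Q)$ is the usual residue disc. We choose coordinates $t=(t_1,\ldots,t_n)$ vanishing at $Q$ such that $\widehat\OO_{\cY,\wt Q}=R\llbracket t\rrbracket$. They identify $D_m(Q)$ with $(\pi^mR)^n$.

\subsection{Tiny integrals}
Let $B\subset J$ be an abelian subvariety over $K$, and put $A=J/B$. Let $f\colon X^{(n)}\to A$ be the map induced by $\iota$, and let $Z=f^{-1}(0)$ be its scheme-theoretic fibre through $Q$. We write $\Omega_A$ for the space of invariant differentials on $A_{K_\rr}$. These are the differentials on $J_{K_\rr}$ that restrict to zero on $B$. For $\om\in\Omega_A$ we set
\[
\int_Q^P\om=\langle\om,\log f(P)\rangle,
\]
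where $\log\colon A(K_\rr)\to\Lie A\otimes K_\rr$ is the $p$-adic logarithm. At a prime of good reduction this is the Coleman integral. We call $\om$ \emph{annihilating} if it kills $\log A(K)$, or equivalently $\log J(K)$. For a subspace $V\subset\Omega_A$ define
\[
\Ch_m(V)=\Big\{P\in D_m(Q)\;\Big|\;\int_Q^P\om=0\text{ for all }\om\in V\Big\}.
\]
If $V$ consists of annihilating differentials, then $\Ch_m(V)$ contains all $K$-rational points of $D_m(Q)$.

Since $\cY$ is smooth, $f$ extends to a map from $\cY$ to the N\'eron model $\cA$ of $A$. Choose rational functions on $A$, defined over $K$, that are local coordinates on $\cA$ along the zero section. Let $x=(x_1,\ldots,x_a)$ be their pullbacks under $f$. They lie in the ideal $(t)$ and they define $Z$ near $Q$. Integrating an invariant differential on the formal group of $\cA$ gives, for all $P\in D_1(Q)$,
\begin{equation}\label{logeq}
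\int_Q^P\om=\sum_{d\geq1}L_{\om,d}(x(P)),
\end{equation}
where $L_{\om,d}$ is homogeneous of degree $d$. By Euler's identity, $d\cdot L_{\om,d}$ has coefficients in $R$ if $\om\in H^0(\cA,\Omega)$. The integral is thus the value at $t(P)$ of
\[
F_\om=\sum_{d\geq1}L_{\om,d}(x)=\sum_{\alpha\neq0}c_\alpha t^\alpha\in K_\rr\llbracket t\rrbracket .
\]
This series lies in the ideal generated by the $x_i$. It is the formal primitive of $\iota^*\om$, so it can be computed on the curve. By Lemma \ref{div},
\begin{equation}\label{denom}
\alpha_ic_\alpha\in R\quad\text{for all $\alpha$ and $i$, if $\om$ is integral.}
\end{equation}

\subsection{The main theorem}
\begin{definition}
A \emph{family through $Q$} is a reduced closed subscheme $W\subset Z$ containing $Q$. Its \emph{dimension} is its local dimension $\lambda$ at $Q$, and its \emph{equations} are the elements of $\OO_{\cY,\wt Q}$ that vanish on it. It has a \emph{smooth branch} if the coordinates can be chosen so that all its equations lie in $(t_{\lambda+1},\ldots,t_n)R\llbracket t\rrbracket$.
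\end{definition}

Fix $V\subset\Omega_A$ and put $V_R=V\cap H^0(\cX,\cK)$. Let $M$ be the matrix whose rows are the linear parts of the $F_\om$, for $\om$ in a basis of $V_R$. By Lemma \ref{div}, it describes the restriction of $V_R$ to the closure of $Q$. Its reduction $\wt M$ describes the restriction map
\[
V_R\otimes k\longrightarrow H^0(\wt Q,\cK|_{\wt Q}).
\]
Each $F_\om$ vanishes in $\widehat\OO_{W,Q}$, so its linear part vanishes on the tangent space of $W$ at $Q$. Hence
\begin{equation}\label{rankbound}
\operatorname{rank}\wt M\leq\operatorname{rank}M\leq n-\lambda .
\end{equation}

At small primes we need some further coefficients. For an integer $\mu\geq1$, let $w(\mu)$ be the minimum of $\mu p^j-ej$ over $j\geq0$, and let $S(\mu)$ be the set of $j$ attaining it. For $\om\in V_R$, let $c_{i,j}$ be the coefficient of $t_i^{p^j}$ in $F_\om$. We define an additive polynomial in $u=(u_1,\ldots,u_n)$ and an $\F_p$-vector space by
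\begin{align*}
\Lambda_{\mu,\om}(u)&=\sum_{j\in S(\mu)}\sum_{i=1}^n\big(\pi^{ej}c_{i,j}\bmod\pi\big)\,u_i^{p^j},\\
N_\mu&=\{u\in k^n\mid\Lambda_{\mu,\om}(u)=0\text{ for all }\om\in V_R\}.
\end{align*}
If $\mu>e/(p-1)$, then $S(\mu)=\{0\}$ and $N_\mu=\ker\wt M$. If $\mu=e/(p-1)$, then $S(\mu)=\{0,1\}$. Lemma \ref{congruence} shows that $N_\mu$, as a subset of the tangent space at $\wt Q$, does not depend on the coordinates.

\begin{theorem}\label{main}
Let $W$ be a family through $Q$ of dimension $\lambda$, let $V\subset\Omega_A$ be a subspace, and let $m\geq1$ be an integer. Then $\Ch_m(V)\subset W$ in each of the following cases.
\begin{itemize}
\item[(1)] $M$ has rank $n-\lambda$ and $m>b+e/(p-1)$, where $b$ is the largest valuation of a non-zero elementary divisor of $M$. (If $\wt M$ has rank $n-\lambda$, then so has $M$, and $b=0$.)
\item[(2)] $\wt M$ has rank $n-\lambda$, $m=e/(p-1)$, and $\#N_m=(\#k)^\lambda$.
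\item[(3)] $W$ has a smooth branch, and $\#N_\mu=(\#k)^\lambda$ for all $\mu\geq m$.
\end{itemize}
Conversely, suppose that $m=e/(p-1)$, that $\dim V=\operatorname{rank}\wt M=n-\lambda$, and that the closure of $W$ in $\cY$ is smooth over $R$ at $\wt Q$. Then $\Ch_m(V)\subset W$ only if $\#N_m=(\#k)^\lambda$.
\end{theorem}
The proof is given in Section \ref{proofsec}.

\begin{remark}
Theorem \ref{intro1} (i) contains \cite[Theorem 2.6]{BGG}. The bound on $p$ assumed there implies $p\geq e+2$. If $Q=\sum n_iQ_i$, the matrix used there restricts differentials to each $n_i\wt Q_i$ separately. That map factors through restriction to $\wt Q$, so by \eqref{rankbound} the rank condition of \cite{BGG} implies ours. When two of the $Q_i$ have the same reduction, their matrix repeats columns, whereas $\wt M$ uses further Taylor coefficients.
\end{remark}

\begin{remark}
The family need not consist of pullbacks. We may take $B=0$ and $W=|Q|$, or a family parametrised by an abelian subvariety that does not come from a map of curves, as in \cite{DF}. In particular, degree four pencils are allowed. These are the obstacle to treating the quartic points on $X_0(57)$ in \cite{BGG}, although we have not carried out that computation.
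\end{remark}

\begin{remark}
If $e\leq p-1$, and so always over $\Q$, cases (1) and (2) deal with the whole residue disc. Case (3) is needed only when $e\geq p$, and it involves finitely many conditions. A smooth branch exists if $W$ is parametrised by a smooth $R$-scheme whose map to $\cY$ has injective tangent map modulo $\pi$ at an $R$-point above $Q$. By faithful flatness, this holds for $W=Q_0+\rho^*C^{(\ell)}$ whenever $\rho$ extends to a finite map of smooth models, however it ramifies.
\end{remark}

\subsection{Lemmas to control small primes}
We use the elementary inequality
\begin{equation}\label{ordineq}
\ord_p(d)\leq\frac{d-1}{p-1}\qquad(d\geq1).
\end{equation}
Let $R\langle u\rangle$ be the ring of power series in $u_1,\ldots,u_n$ over $R$ whose coefficients tend to zero.

\begin{lemma}\label{congruence}
Let $\om\in V_R$, $z\in(\pi R)^n$ and $\mu\geq1$. Then
\[
\pi^{-w(\mu)}\big(F_\om(z+\pi^\mu u)-F_\om(z)\big)
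\]
lies in $R\langle u\rangle$ and reduces to $\Lambda_{\mu,\om}(u)$.
\end{lemma}
\begin{proof}
Write $F_\om(z+t)-F_\om(z)=\sum c'_\alpha t^\alpha$. The partial derivatives of $F_\om$ lie in $R\llbracket t\rrbracket$, and translation by $z$ does not change them modulo $\pi$. So $\alpha_ic'_\alpha$ lies in $R$ and is congruent to $\alpha_ic_\alpha$. Let $p^j$ be the largest power of $p$ dividing all the $\alpha_i$. Then
\[
v\big(c'_\alpha\pi^{\mu|\alpha|}\big)\geq\mu|\alpha|-ej\geq\mu p^j-ej\geq w(\mu),
\]
and the second expression tends to infinity with $|\alpha|$. Equality throughout forces $t^\alpha=t_i^{p^j}$ for some $i$, with $j\in S(\mu)$. For these $\alpha$, the normalised coefficient is $\pi^{ej}c'_\alpha\equiv\pi^{ej}c_{i,j}\bmod\pi$.
\end{proof}

The next lemma interprets $\Lambda_{\mu,\om}$ on the curve. The use of the Cartier operator to control the coefficients of abelian integrals goes back to Coleman \cite{Col87}.

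\begin{lemma}\label{cartier}
Suppose that $\cX$ is smooth, and let $\kappa\in k^\times$ be the reduction of $\pi^e/p$. Then for each tangent vector $u$ at $\wt Q$,
\[
\Lambda_{\mu,\om}(u)=\sum_{j\in S(\mu)}\kappa^j\big\langle(\Car^j\wt\om)|_{\wt Q},u\big\rangle^{p^j}.
\]
\end{lemma}
\begin{proof}
The Cartier operator sends a closed form $\sum b_{\alpha,i}t^\alpha\,dt_i/t_i$ to $\sum b_{p\alpha,i}^{1/p}t^\alpha\,dt_i/t_i$. For $\iota^*\wt\om$, the coefficient $b_{\alpha,i}$ is the reduction of $\alpha_ic_\alpha$. So the value of $\Car^j\iota^*\wt\om$ at $\wt Q$ is $\sum_i(p^jc_{i,j}\bmod\pi)^{1/p^j}dt_i$. The Cartier operator commutes with pullback from the Jacobian, both to the curve and to its symmetric power. Hence $\Car^j\iota^*\wt\om=\iota^*\Car^j\wt\om$, and Lemma \ref{div} gives the formula.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofsec}
We do not write down equations for $W$, but recognise it by its dimension. Rescaling a residue disc and reducing restricted power series modulo $\pi$ is a familiar device, used for instance in \cite{EL}. Put $c=n-\lambda$, and identify $D_m(Q)$ with $R^n$ through $t=\pi^mu$. Note that $R\llbracket t\rrbracket\subset R\langle u\rangle$.

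\begin{lemma}\label{branch}
Let $\om_1,\ldots,\om_c\in\Omega_A$ be such that each $G_i(u)=F_{\om_i}(\pi^mu)$ lies in $R\langle u\rangle$. Suppose that the Jacobian matrix of $\wt G_1,\ldots,\wt G_c$ has rank $c$ everywhere. Let $H\subset\mathbb{A}^n_k$ be their zero scheme, and let $H^\circ$ be its connected component through the origin.
\begin{itemize}
\item[(i)] Every common zero $u\in R^n$ of the $G_i$ with $\wt u\in H^\circ(k)$ is a point of $W$.
\item[(ii)] If $\om\in\Omega_A$ and $F_\om(\pi^mu)\in R\langle u\rangle$, then its reduction vanishes on $H^\circ$.
\end{itemize}
\end{lemma}
\begin{proof}
The ring $T=R\langle u\rangle/(G_1,\ldots,G_c)$ is Noetherian and $\pi$-adically complete. By the Jacobian criterion, $T/\pi^i$ is smooth, hence flat, over $R/\pi^i$ for every $i$. So $T$ has no $\pi$-torsion. Lifting an idempotent, we obtain a direct factor $T^\circ$ of $T$ with $T^\circ/\pi=\OO(H^\circ)$. This last ring is a domain, because $H^\circ$ is smooth and connected. As $T^\circ$ is $\pi$-adically separated and has no $\pi$-torsion, it is a domain too. By Krull's intersection theorem, it embeds in the completion of $T^\circ[1/\pi]$ at the maximal ideal $(u)$, which is
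\[
\widehat T=K_\rr\llbracket u\rrbracket/(G_1,\ldots,G_c).
\]

The ring $\widehat T$ is regular of dimension $\lambda$. Since $W\subset Z$, the $G_i$ vanish in the completed local ring of $W_{K_\rr}$ at $Q$, so $\widehat T$ surjects onto that ring. The latter also has dimension $\lambda$, and $\widehat T$ is a domain, so the surjection is an isomorphism.

Consequently, an element of $R\langle u\rangle$ that vanishes in the completed local ring of $W_{K_\rr}$ at $Q$ is zero in $T^\circ$. Applied to $F_\om(\pi^mu)$, this gives (ii). Applied to the equations of $W$, it gives (i), since evaluation at a point $u$ as in (i) factors through $T^\circ$.
\end{proof}

\emph{Case (1).} By the theory of elementary divisors, there are $\om_1,\ldots,\om_c\in V_R$ and integers $b_i\leq b$ such that the linear parts of the $\pi^{-b_i}F_{\om_i}$ are integral and linearly independent modulo $\pi$. Put $G_i=\pi^{-m-b_i}F_{\om_i}(\pi^mu)$. By \eqref{denom} and \eqref{ordineq}, a coefficient of $G_i$ of degree $d\geq2$ has valuation at least
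\[
m(d-1)-e\ord_p(d)-b\geq(d-1)\Big(m-\frac e{p-1}\Big)-b>0,
\]
and this bound tends to infinity with $d$. So the $G_i$ lie in $R\langle u\rangle$ and reduce to independent linear forms. Thus $H=H^\circ$, and Lemma \ref{branch} (i) gives $\Ch_m(V)\subset W$.

\emph{Case (2).} Here $w(m)=m$. Choose $\om_1,\ldots,\om_c\in V_R$ whose restrictions to $\wt Q$ are independent, and put $G_i=\pi^{-m}F_{\om_i}(\pi^mu)$. By Lemma \ref{congruence}, $\wt G_i=\Lambda_{m,\om_i}$. This is the sum of a linear form and a linear combination of the $u_l^p$, so the Jacobian matrix is constant of rank $c$. Therefore $H$ is a smooth subgroup of $\mathbb{G}_a^n$ of dimension $\lambda$.

A smooth connected unipotent group over a perfect field is isomorphic, as a variety, to an affine space. So $\#H^\circ(k)=(\#k)^\lambda$. Lemmas \ref{congruence} and \ref{branch} (ii) give $H^\circ(k)\subset N_m$, and by hypothesis the two sets are equal. If $u\in\Ch_m(V)$, then $\wt u\in N_m$ by Lemma \ref{congruence}, and so $u\in W$ by Lemma \ref{branch} (i).

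\emph{The converse.} Keep the notation of case (2). Now $\om_1,\ldots,\om_c$ is a basis of $V_R$, so $N_m=H(k)\supset H^\circ(k)$. By Hensel's lemma, every element of $H(k)$ lifts to a point of $\Ch_m(V)$. On the other hand, the closure of $W$ is smooth at $\wt Q$, so the points of $W$ in $D_m(Q)$ give exactly $(\#k)^\lambda$ values of $\wt u$. Hence $\Ch_m(V)\subset W$ forces $\#N_m=(\#k)^\lambda$.

\emph{Case (3).} Write $t=(t',t'')$, with $t''=(t_{\lambda+1},\ldots,t_n)$ as in the definition of a smooth branch. The $x_i$ are equations of $W$, so every $F_\om$ lies in the ideal $(t'')$. It follows that $N_\mu\supset k^\lambda\times\{0\}$, and by hypothesis equality holds for $\mu\geq m$.

Let $P\in\Ch_m(V)$ have coordinates $(z',z'')$, and suppose that $z''\neq0$. Write $z''=\pi^\mu u''$ with $\mu=v(z'')\geq m$. For $\om\in V_R$ we have $F_\om(z',z'')=F_\om(z',0)=0$. Lemma \ref{congruence} with $z=(z',0)$ then shows that $(0,\wt u'')\in N_\mu$, a contradiction. So $z''=0$ and $P\in W$. \qed

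\begin{proof}[Proof of Theorem \ref{intro1}]
Take $B=\sum_j\rho_j^*J(C_j)$. The pullback of a differential along $\rho_j^*\colon J(C_j)\to J$ is its trace, so $\Omega_A$ is the space of differentials with trace zero for every $\rho_j$. The set $W$ is the image of a finite map from $\prod_jC_j^{(\ell_j)}$ to $Z$. It is therefore a family through $Q$ of dimension $\lambda$. Let $V\subset\Omega_A$ be the space of annihilating differentials. Parts (i) and (ii) are case (1) of Theorem \ref{main}, with $b=0$.

In (iii) we have $e/(p-1)=1$ and $k=\F_2$. Lemma \ref{cartier} gives
\[
\Lambda_{1,\om}(u)=\big\langle(\wt\om+\Car\wt\om)|_{\wt Q},u\big\rangle\quad\text{for }u\in\F_2^n.
\]
So the extra condition says that $\#N_1=2^\lambda$, and case (2) applies. Example \ref{ex15} shows that it cannot be omitted.
\end{proof}

\subsection{Chabauty using terms of arbitrary order}
The matrix $M$ cannot have rank $n-\lambda$ if $W$ is singular at $Q$. This already happens for quadratic points.

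\begin{example}\label{crossing}
Let $X/\Q$ have genus at least $2$, and let $w_1\neq w_2$ be commuting involutions of $X$ over $\Q$, with quotient maps $\rho_i\colon X\to C_i$. Suppose that $w_1w_2$ fixes $P_0\in X(\Q)$. Then the curves $\rho_1^*C_1$ and $\rho_2^*C_2$ in $X^{(2)}$ cross at
\[
Q=P_0+w_1P_0=P_0+w_2P_0 .
\]
Let $W$ be their union, and let $B=\rho_1^*J(C_1)+\rho_2^*J(C_2)$. Every $\om\in\Omega_A$ is invariant under $w_1w_2$, so it vanishes at both points of $Q$. Thus $M=0$ at every prime, while $n-\lambda=1$. The second order criterion of \cite{BGG} is not designed for such a point, as its conclusion is that $Q$ is alone in its residue disc.
\end{example}

Let $I$ be an ideal of $R\llbracket t\rrbracket$ with $(x_1,\ldots,x_a)\subset I\subset(t)$. For instance, $I$ may be generated by the equations of a family through $Q$, or by the $x_i$. Define
\[
\cC_I=\Proj\bigoplus_{j\geq0}I^j/(t)I^j ,
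\]
a projective $R$-scheme. Put $V_\cA=V\cap H^0(\cA,\Omega)$. For $j\geq1$, let $\mathfrak a_j$ be the $R\llbracket t\rrbracket$-submodule of $R\llbracket t\rrbracket[1/p]$ generated by the truncations
\[
L_{\om,1}(x)+\cdots+L_{\om,j}(x),\qquad\om\in V_\cA .
\]
An \emph{initial form of order $j$} is the class in $I^j/(t)I^j$ of an element of $\mathfrak a_j\cap I^j$.

\begin{theorem}\label{higher}
Let $m\geq s\geq1$ be integers, and consider a set of initial forms.
\begin{itemize}
\item[(1)] Assume that $m(d-j)-e\ord_p(d)\geq s$ for each order $j$ that occurs and all $d>j$.
\item[(2)] Assume that the forms have no common zero in $\cC_I(R/\pi^s)$.
\end{itemize}
Then $I$ vanishes at every point of $\Ch_m(V)$.
\end{theorem}

\begin{remark}\label{higherbound}
For $j=1$, condition (1) holds if $m\geq s+e/(p-1)$, by \eqref{ordineq}. For $m=s=1$ it holds if $p>j+e$, as in \cite[Lemma 2.20]{BGG}. Indeed, if $\ord_p(d)=i\geq1$, then $d\geq1+i(p-1)\geq1+j+ie$.

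If $\cX$ is smooth and $p\geq e+2$, then $V_\cA=V_R$. This follows from Raynaud's theorem that, under these conditions, the N\'eron models of $B$, $J$ and $A$ form a short exact sequence \cite[\S7.5, Theorem 4]{BLR}. If moreover $A=J$ and $I=(t)$, then $\cC_I=\PP^{n-1}_R$, and the lowest term of each $F_\om$ with $\om\in V_R$ is an initial form, provided its degree is less than $p$. Using the terms of degrees one and two, we recover the criterion of \cite[Theorem 2.24]{BGG} in coordinates on $\cY$.
\end{remark}

\begin{proof}
Let $P\in\Ch_m(V)$, and suppose that the values of $I$ at $P$ generate a non-zero ideal $\pi^\mu R$. Then $\mu\geq m$, because $I\subset(t)$. Send $g\in I^j$ to $\pi^{-j\mu}g(P)\bmod\pi^s$. These maps are compatible with multiplication, and they kill $(t)I^j$ because $m\geq s$. For $j=1$ the map is onto $R/\pi^s$. Together they define a point of $\cC_I(R/\pi^s)$.

Let $j$ be an order that occurs, and let $\om\in V_\cA$. As $v(x(P))\geq\mu$, condition (1) gives
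\[
v\big(L_{\om,d}(x(P))\big)\geq d\mu-e\ord_p(d)\geq j\mu+s\qquad\text{for all }d>j.
\]
The series \eqref{logeq} sums to zero, so its truncation at order $j$ also has valuation at least $j\mu+s$. Hence $v(g(P))\geq j\mu+s$ for all $g\in\mathfrak a_j$. All the given forms therefore vanish at our point, contradicting (2).
\end{proof}

\section{When the criterion succeeds}
\subsection{The remaining obstruction}
Assume that $A\neq0$, and let $\cC_Q$ be the fibre over $Q$ of the blow-up of $X^{(n)}$ along $Z$. The $x_i$ embed $\cC_Q$ in the space $\PP(\Lie A)$ of lines in $\Lie A$. It consists of the limiting directions of $f(P)$ as $P$ tends to $Q$ outside $Z$. It is defined over $K$ and depends on neither $\rr$ nor $V$. Let $V^\perp\subset\Lie A\otimes K_\rr$ be the annihilator of $V$.

\begin{theorem}\label{optimal}
\begin{itemize}
\item[(i)] Suppose that $\cC_Q\cap\PP(V^\perp)$ has no $K_\rr$-point. Then Theorem \ref{higher} applies, with $I=(x_1,\ldots,x_a)$ and forms of order one, for some $s$ and all $m\geq s+e/(p-1)$. Its hypotheses can be checked from $V_\cA\bmod\pi^s$, and $\Ch_m(V')\subset Z$ for all $V'$ in a neighbourhood of $V$ in the Grassmannian.
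\item[(ii)] Suppose that $\cC_Q\cap\PP(V^\perp)$ is non-empty. Then, over some finite extension of $K_\rr$, there are subspaces $V_i\to V$ and points $P_i\to Q$ outside $Z$ such that $\int_Q^{P_i}\om=0$ for all $\om\in V_i$.
\item[(iii)] If $n\leq d\leq\dim A$, then the $d$-dimensional subspaces $V$ with $\cC_Q\cap\PP(V^\perp)=\emptyset$ form a dense Zariski open subset of the Grassmannian.
\end{itemize}
\end{theorem}

Thus $\cC_Q\cap\PP(V^\perp)=\emptyset$ is necessary and sufficient for the inclusion $\Ch_m(V)\subset Z$ to follow, over each finite extension of $K_\rr$ and for large $m$, from a finite approximation to $V$. By (iii), no feature of $Q$ forces this condition to fail once $\dim V\geq n$.

\begin{proof}
(i) The formation of a blow-up commutes with flat base change, so the generic fibre of $\cC_I$ is $\cC_Q\otimes K_\rr$. For $\om\in V_\cA$, the class of $L_{\om,1}(x)$ is an initial form of order one. It is the restriction to $\cC_I\subset\PP(\Lie\cA)$ of the linear form $\om$. These forms cut out a projective $R$-scheme with no $K_\rr$-point, hence with no $R$-point. Its sets of $R/\pi^s$-points are finite and have empty inverse limit, so one of them is empty. This property depends only on $V_\cA\bmod\pi^s$. Now apply Theorem \ref{higher} and Remark \ref{higherbound}.

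(ii) Extend $K_\rr$ so that the intersection has a point $z$. The blow-up is geometrically integral, so it contains an irreducible curve through $z$ that does not lie in the exceptional divisor. After a further finite extension, the normalisation of this curve has a rational point above $z$, and this point is a limit of other rational points. We obtain $P_i\to Q$ with $x(P_i)\neq0$ and $[x(P_i)]\to z$. By \eqref{logeq}, $\log f(P_i)=x(P_i)+o(|x(P_i)|)$, so also $[\log f(P_i)]\to z$. Choose linear automorphisms $g_i\to1$ with $g_iz=[\log f(P_i)]$, and let $V_i$ be the annihilator of $g_iV^\perp$.

(iii) The scheme $\cC_Q$ lies in the exceptional divisor, so $\dim\cC_Q\leq n-1$. A general linear subspace of codimension $d\geq n$ misses it, and missing it is an open condition.
\end{proof}

\subsection{Jacobians of rank one}
To show that the actual annihilating differentials are general enough, we need transcendence theory. We use the $p$-adic analytic subgroup theorem of Matev and of Fuchs and Pham. It has been applied to the non-vanishing of logarithms of rational points in \cite{DL} and \cite{BSW}.

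\begin{theorem}[{\cite[Theorem 2.2]{FP}}, for abelian varieties]\label{past}
Let $G$ be an abelian variety over $\overline\Q\subset\mathbb{C}_p$, let $U\subset\Lie G$ be a $\overline\Q$-subspace, and let $\gamma\in G(\overline\Q)$ satisfy $0\neq\log\gamma\in U\otimes\mathbb{C}_p$. Then $\gamma$ lies in an algebraic subgroup of $G$ over $\overline\Q$ whose Lie algebra is contained in $U$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{intro2}]
Take $A=J$. Let $\xi$ be a multiple of $\log\gamma$ with $v(\xi)=0$ in the coordinates on $\cA$. The annihilating differentials form the hyperplane $V=\xi^\perp$. An algebraic subgroup that contains $\gamma$ also contains $B_0$. So Theorem \ref{past} shows, for each $\overline\Q$-subspace $U$ of $\Lie J_{\overline\Q}$, that
\begin{equation}\label{trans}
\xi\in U\otimes\mathbb{C}_p\quad\Longrightarrow\quad\Lie B_0\subset U .
\end{equation}

Suppose first that $\dim B_0>n$. Take $W=|Q|$, of dimension $\lambda=h^0(Q)-1$. Let $U$ be the image of the tangent map of $\iota$ at $Q$. It is defined over $K$, and it has dimension $n-\lambda$ by Riemann--Roch. By \eqref{trans}, $\xi\notin U\otimes K_\rr$. Hence every linear form on $U\otimes K_\rr$ is the restriction of an element of $V$, which means that $M$ has rank $n-\lambda$. So some minor $\delta$ of $M$ of size $n-\lambda$ is non-zero. We detect it, and find $v(\delta)$, by computing $\xi$ to sufficient precision. Since $b\leq v(\delta)$, Theorem \ref{main} (1) shows that any $m>v(\delta)+e/(p-1)$ will do.

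Now suppose that $\dim B_0\leq2$. Let $m>e/(p-1)$, let $P\in D_m(Q)$ be $K$-rational, and put $\beta=[P-Q]$. The image of $\beta$ in $J/B_0$ is torsion. Its coordinates in the formal group of the N\'eron model have valuation at least $m$, and the logarithm is injective on such points by \eqref{ordineq}. So $\beta\in B_0$. If all classes in $[Q]+B_0$ are effective, we are done.

Otherwise, the points $\beta'\in B_0$ for which $[Q]+\beta'$ is effective form a proper closed subset $E$ containing $0$. Choose a non-zero element of $\OO_{B_0,0}$ that vanishes on $E$, say of order $d$ at $0$. Lift it to an element $\phi\in\OO_{J,0}$ of the same order. After multiplying $\phi$ by a unit of $\OO_{J,0}$, we may assume that it is regular on $\cA$ at the origin of the special fibre, and that it vanishes at all points of $E$ reducing to that point. Then $\phi$ is a power series over $R$ in the coordinates on $\cA$, and its lowest term $\phi_d$ has coefficients in $K$.

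The restriction of $\phi_d$ to $\Lie B_0$ is a non-zero form in at most two variables, so it is a product of linear forms over $\overline\Q$. As $\xi\in\Lie B_0\otimes K_\rr$, it follows from \eqref{trans} that $\phi_d(\xi)\neq0$. Put $s=v(\phi_d(\xi))+1$, which is again found at finite precision, and take $m\geq s+e/(p-1)$.

Suppose that $\beta\neq0$, and put $\mu=v(x(P))\geq m$. By \eqref{logeq} and \eqref{ordineq}, $\log\beta\equiv x(P)\bmod\pi^{\mu+s}$. Since $\log\beta$ is a multiple of $\xi$, we have $\pi^{-\mu}x(P)\equiv\varepsilon\xi\bmod\pi^s$ for a unit $\varepsilon$. As $\beta\in E$,
\[
0=\pi^{-d\mu}\phi(\beta)\equiv\varepsilon^d\phi_d(\xi)\pmod{\pi^s},
\]
contrary to the choice of $s$. So $\beta=0$, and $P$ is linearly equivalent to $Q$.
\end{proof}

\section{Three examples}

\begin{example}\label{ex15}
The curve $X_0(15)\colon y^2+xy+y=x^3+x^2-10x-10$ has good reduction at $2$ and finitely many rational points. Take $n=1$, $h=0$ and $Q=\infty$. The N\'eron differential is annihilating, and its reduction does not vanish at $\wt Q$, so the rank condition holds. Nevertheless, the rational point $(-13/4,9/8)$ reduces to $\wt Q$ modulo $2$. The reduction is ordinary, so $1+\Car=0$ on $\wt V$. Thus the bound in Theorem \ref{intro1} (i) cannot be weakened to $p\geq e+1$, and the extra condition in (iii) is needed.
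\end{example}

\begin{example}
Let $\rho_1$ and $\rho_2$ be the quotient maps of $X_0(65)$ by $w_5$ and $w_{65}$, and consider
\[
Q=\rho_1^*\rho_1(\infty)+\rho_2^*\rho_2(\infty)=2\infty+w_5\infty+w_{65}\infty .
\]
This is the overlapping configuration excluded in \cite[Remark 2.11]{BGG}. Here $n-\lambda=2$. The Jacobians of $X_0(65)$ and $X_0^+(65)$ both have rank one \cite{BGG}, so all differentials with trace zero for $\rho_2$ are annihilating. Those with trace zero for both maps are spanned by a newform $q+a_2q^2+\cdots$ and its conjugate, whose coefficient ring is $\Z[a_2]=\Z[\sqrt2]$.

Writing this newform as $f_1+a_2f_2$ gives forms $f_1=q+O(q^3)$ and $f_2=q^2+O(q^3)$ with integer coefficients. The differentials $f_i\,dq/q$ have independent restrictions to $2\infty$ modulo every $p\nmid65$. By \eqref{rankbound} and Theorem \ref{intro1}, for every odd $p\nmid65$, each rational point in the residue disc of $Q$ is the sum of a fibre of $\rho_1$ and a fibre of $\rho_2$.
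\end{example}

\begin{example}
We return to Example \ref{crossing}, at an odd prime of good reduction. The group $\langle w_1,w_2\rangle$ acts faithfully and tamely on the special fibre. Its stabilisers are therefore cyclic, and $P_0$ and $w_1P_0$ have distinct reductions. Choose a local coordinate $z$ on $\cX$ along $P_0$ with $z\circ w_1w_2=-z$. Then $t_1=z(P_1)$ and $t_2=z(w_1P_2)$ are coordinates for the divisors $P_1+P_2\in D_1(Q)$. The two branches of $W$ are $t_1=\pm t_2$, so we take $I=(t_1^2-t_2^2)$. Then $\cC_I=\operatorname{Spec}R$.

An integral annihilating differential $\om\in\Omega_A$ has an expansion $(a_1z+a_3z^3+\cdots)\,dz$, and
\[
F_\om=\tfrac{a_1}2(t_1^2-t_2^2)+\tfrac{a_3}4(t_1^4-t_2^4)+\cdots .
\]
Since $F_\om\equiv L_{\om,1}(x)$ modulo $I^2\Q_p\llbracket t\rrbracket$, we obtain an initial form of order one equal to $a_1/2$ times the generator of $I/(t)I$. If $p\nmid a_1$, then Theorem \ref{higher} applies with $m=s=1$. So a single differential shows that every rational point in the residue disc of $Q$ is a fibre of $\rho_1$ or of $\rho_2$.
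\end{example}

\end{document}
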